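\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of Munteanu's characterization of the complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Munteanu showed that a compact K\"{a}hler manifold $M^m$ with
$Ric_M\geq -2(m+1)$ and $\lambda_1(\widetilde M)=m^2$ is covered by
$\mathbb{CH}^m$. We give a short, self-contained proof, based on one
divergence identity applied to one Green potential. It needs no entropy, no
Martin boundary and no earlier rigidity theorem for $\lambda_1$.
\end{abstract}

\section{Introduction}

A lower bound for the Ricci curvature of a complete manifold $N^n$ gives an
upper bound for the bottom of its spectrum,
\[
\lambda_1(N)=\inf_{0\neq\psi\in C_c^\infty(N)}
\frac{\int_N|\nabla\psi|^2}{\int_N\psi^2}.
\]
By Cheng \cite{C}, $Ric_N\geq-(n-1)$ implies $\lambda_1(N)\leq(n-1)^2/4$.
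Equality alone does not determine $N$. However, X. Wang \cite{W} showed, by
means of the Kaimanovich entropy, that $\mathbb H^n$ is the only universal
cover of a compact manifold for which equality holds.

In the K\"{a}hler category the model is $\mathbb{CH}^m$, with holomorphic
sectional curvature $-4$, Ricci curvature $-2(m+1)$ and $\lambda_1=m^2$. The
estimate $\lambda_1\leq m^2$ was obtained by Li and J. Wang \cite{L-W1} from a
lower bound on the bisectional curvature, and by Munteanu \cite{M1} from a
lower bound on the Ricci curvature. Munteanu \cite{M2} then settled the case
of equality for universal covers.

\begin{theorem}[Munteanu]
Suppose that $M$ is a compact K\"{a}hler manifold, $\dim_{\mathbb C}M=m$, and
$Ric_M\geq-2(m+1)$. If the universal cover $\widetilde M$ satisfies
$\lambda_1(\widetilde M)=m^2$, then $\widetilde M$ is holomorphically
isometric to $\mathbb{CH}^m$.
\end{theorem}

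The proof in \cite{M2} starts from Ledrappier's inequality
$4\lambda_1\leq\beta$ for the entropy $\beta$ (\cite{L}) and from
Kaimanovich's formula for $\beta$ as an integral over the minimal Martin
boundary (\cite{K}). It estimates this integral by integrating by parts under
the boundary integral, takes the analysis of equality from \cite{M1}, and
ends with the curvature computation of Li and Wang \cite{L-W2}. We know of no
other proof; see \cite{C-C} for a recent survey. The volume entropy arguments
of Ledrappier--Wang \cite{Le-W} and G. Liu \cite{Liu} give the conclusion
under the stronger assumption on the bisectional curvature.

Our proof uses none of these results. We solve $\Delta f=-\rho$ on
$\widetilde M$ for a bump function $\rho$, and consider a sum of squares $Q$
which measures how far $\log f$ is from a multiple of a Busemann function of
$\mathbb{CH}^m$. The main observation is that
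\[
\int_{\widetilde M}fQ<\infty,\qquad\text{while}\qquad
\int_{\widetilde M}f=\infty .
\]
Hence some limit of translates of $\log f$ has $Q=0$ on a fixed ball, and the
Ricci and Bianchi identities then determine the curvature. Besides basic
elliptic theory, the only theorem we quote is the uniqueness of simply
connected complex space forms.

Several ideas come from earlier work. Identity (\ref{div}) below is a
pointwise form, with the squares completed, of Munteanu's integrations by
parts in \cite{M1,M2}. Cutting off along level sets of a harmonic function is
also done in \cite{M1}. Liu \cite{Liu} replaced a boundary measure by a limit
of well chosen translates in the volume entropy problem, where he works with
the distance function; J. Wang and B. Zhu \cite{W-Z} recenter spinors in a
similar way. Our last step is a tensorial shortcut for the computation in the
proof of \cite[Theorem 1.1]{L-W2}, which shows that the deviation from the
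model curvature scales exponentially along the flow of a Busemann function.

\section{Proof of the Theorem}

We begin with conventions. Let $g$ be the Riemannian metric of
$\widetilde M$, extended complex bilinearly, and let $\Gamma$ be the deck
group, which acts by holomorphic isometries. We use frames $\{v_\alpha\}$ of
$T^{1,0}\widetilde M$ with $g(v_\alpha,\bar v_\beta)=\delta_{\alpha\beta}$;
they are $\sqrt2$ times the frames of \cite{M2}. Subscripts on a function are
covariant derivatives, taken from left to right. Repeated indices are summed,
and the squared norm of a tensor is the sum of the squared moduli of the
components displayed. Thus, for a real function $u$,
\[
|\nabla u|^2=2u_\alpha u_{\bar\alpha},\qquad \Delta u=2u_{\alpha\bar\alpha},
\]
and the curvature hypothesis reads
$Ric_{\alpha\bar\beta}=R_{\alpha\bar\beta\mu\bar\mu}\geq-2(m+1)\delta_{\alpha\beta}$.
The Ricci identities are
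\begin{equation}\label{ricci}
u_{\mu\bar\alpha\bar\beta}=u_{\mu\bar\beta\bar\alpha},\qquad
u_{\mu\alpha\bar\beta}-u_{\mu\bar\beta\alpha}=R_{\alpha\bar\beta\mu\bar\nu}u_\nu .
\end{equation}
Integrals are over $\widetilde M$ unless indicated otherwise. To any smooth
real function $u$ we associate
\[
s=u_\alpha u_{\bar\alpha},\qquad
A_{\alpha\bar\beta}=u_{\alpha\bar\beta}+\frac sm\delta_{\alpha\beta},\qquad
B_{\alpha\beta}=u_{\alpha\beta}-\frac1m u_\alpha u_\beta,
\]
\[
Q(u)=|A_{\alpha\bar\beta}|^2+|B_{\alpha\beta}|^2+(s-2m^2)^2,
\]
and the real vector field $X=\mathrm{Re}(Z_\beta\bar v_\beta)$, where
\[
Z_\beta=(m+2)\,u_{\beta\bar\alpha}u_\alpha+m\,u_{\beta\alpha}u_{\bar\alpha}
+m\,s\,u_\beta .
\]

\medskip\noindent\textbf{Step 1.} \emph{On any open set where $f=e^u$ is
harmonic,}
\begin{equation}\label{key}
\mathrm{div}(fX)\geq fQ(u)+2m(m+1)f\,(s-2m^2).
\end{equation}

Harmonicity means $u_{\beta\bar\beta}=-s$, so (\ref{ricci}) gives
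\[
u_{\beta\bar\alpha\bar\beta}=-s_{\bar\alpha},\qquad
u_{\beta\alpha\bar\beta}=-s_\alpha+Ric_{\alpha\bar\nu}u_\nu .
\]
Put $a=u_{\alpha\bar\beta}u_{\bar\alpha}u_\beta$, which is real, and
$b=u_{\alpha\beta}u_{\bar\alpha}u_{\bar\beta}$. Then
$s_\alpha u_{\bar\alpha}=a+b$, and the product rule yields
\begin{align*}
f^{-1}(f\,u_{\beta\bar\alpha}u_\alpha)_{\bar\beta}
&=|u_{\alpha\bar\beta}|^2-\bar b,\\
f^{-1}(f\,u_{\beta\alpha}u_{\bar\alpha})_{\bar\beta}
&=|u_{\alpha\beta}|^2-a+Ric_{\alpha\bar\beta}u_{\bar\alpha}u_\beta,\\
f^{-1}(f\,s\,u_\beta)_{\bar\beta}&=a+\bar b .
\end{align*}
Add these with weights $m+2$, $m$, $m$ and take real parts:
\[
f^{-1}\mathrm{div}(fX)=(m+2)|u_{\alpha\bar\beta}|^2+m|u_{\alpha\beta}|^2
-2\,\mathrm{Re}\,b+m\,Ric_{\alpha\bar\beta}u_{\bar\alpha}u_\beta .
\]
Since
\[
|A_{\alpha\bar\beta}|^2=|u_{\alpha\bar\beta}|^2-\frac{s^2}m,\qquad
m|B_{\alpha\beta}|^2=m|u_{\alpha\beta}|^2-2\,\mathrm{Re}\,b+\frac{s^2}m,
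\]
we obtain the identity
\begin{equation}\label{div}
f^{-1}\mathrm{div}(fX)=(m+2)|A_{\alpha\bar\beta}|^2+m|B_{\alpha\beta}|^2
+\frac{m+1}m s^2+m\,Ric_{\alpha\bar\beta}u_{\bar\alpha}u_\beta .
\end{equation}
By the Ricci bound, the sum of the last two terms is at least
\[
\frac{m+1}m\,s(s-2m^2)=\frac{m+1}m(s-2m^2)^2+2m(m+1)(s-2m^2).
\]
This proves (\ref{key}).

\medskip\noindent\textbf{Step 2.} \emph{There is a smooth function $u$ on
$\widetilde M$ such that $\nabla^ku$ is bounded for each $k\geq1$ and
$f=e^u$ satisfies}
\begin{equation}\label{main}
\int f=\infty,\qquad \int fQ(u)<\infty .
\end{equation}

Fix $\rho\in C_c^\infty(\widetilde M)$ with $\rho\geq0$ and $\int\rho=1$.
Because $\lambda_1(\widetilde M)>0$, the integral
$f=\int_0^\infty e^{t\Delta}\rho\,dt$ converges in $L^2$. It defines a smooth
positive function with $\Delta f=-\rho$. Let $u=\log f$.

Every point can be moved by $\Gamma$ into a fixed compact set. The Harnack
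inequality and interior elliptic estimates therefore give constants $C_k$,
independent of $x$, such that $|\nabla^kh|(x)\leq C_kh(x)$ for every positive
harmonic function $h$ on the unit ball $B_x(1)$. This applies to $f$ for all
$x$ outside a compact set. Hence $\nabla^ku$ is bounded on $\widetilde M$ for
each $k\geq1$. In particular
\[
|X|\leq C|\nabla u|,\qquad |\nabla f|\leq Cf,\qquad
f(x)^2\leq C\int_{B_x(1)}f^2,
\]
where the last inequality also uses the uniform lower bound for the volume of
unit balls. As $f\in L^2$, it follows that $f\to0$ at infinity.

For any $R>0$, take a compactly supported Lipschitz function $\chi$ that
equals $1$ on the support of $\rho$ and has $|\nabla\chi|\leq1/R$. Then
\[
1=\int\rho\chi=\int\nabla f\cdot\nabla\chi\leq\frac CR\int f .
\]
Letting $R\to\infty$ shows that $\int f=\infty$.

Now fix a smooth function $\eta$ with $\eta=0$ on $(-\infty,0]$, $\eta=1$ on
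$[1,\infty)$ and $0\leq\eta'\leq2$, and set $\phi=\eta(u+t)$. This function
has compact support since $f\to0$, and it increases to $1$ as $t\to\infty$.
Since $\nabla\phi=\eta'(u+t)\nabla u$,
\begin{equation}\label{flux}
\int f|\nabla u||\nabla\phi|=\int\nabla f\cdot\nabla\phi=\int\rho\phi\leq1,
\qquad \int f|\nabla\phi|^2\leq2 .
\end{equation}
Testing $\lambda_1(\widetilde M)=m^2$ with $\phi\sqrt f$ and using
(\ref{flux}), we find
\[
m^2\int f\phi^2\leq\int f\Big|\nabla\phi+\frac12\phi\nabla u\Big|^2
\leq3+\frac12\int fs\,\phi^2,
\]
that is, $\int f(s-2m^2)\phi^2\geq-6$. Inequality (\ref{key}) holds off the
support of $\rho$, and on that compact set both of its sides are bounded.
Multiplying it by $\phi^2$ and integrating, we get, with constants
independent of $t$,
\[
\int fQ(u)\phi^2\leq C+\int\phi^2\,\mathrm{div}(fX)
\leq C+2\int f|X||\nabla\phi|\leq C'.
\]
The last inequality follows from $|X|\leq C|\nabla u|$ and (\ref{flux}).
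Letting $t\to\infty$ proves (\ref{main}).

\medskip\noindent\textbf{Step 3.} \emph{Let $D\subset\widetilde M$ be an open
ball of radius larger than the diameter of $M$. There is a smooth real
function $r$ on $D$ with}
\begin{equation}\label{hess}
r_{\alpha\bar\beta}=\delta_{\alpha\beta},\qquad
r_{\alpha\beta}=-2r_\alpha r_\beta .
\end{equation}

The translates $\gamma D$, $\gamma\in\Gamma$, cover $\widetilde M$ with
bounded multiplicity. By (\ref{main}),
$\sum_\gamma\int_{\gamma D}f=\infty$ and
$\sum_\gamma\int_{\gamma D}fQ(u)<\infty$, so there are $\gamma_j\in\Gamma$
with
\[
\int_{\gamma_jD}fQ(u)\Big/\int_{\gamma_jD}f\ \longrightarrow\ 0 .
\]
Let $O$ be the center of $D$. The functions $u\circ\gamma_j-u(\gamma_jO)$
vanish at $O$, and their derivatives of each order are bounded uniformly in
$j$. By Arzel\`{a}--Ascoli, a subsequence converges smoothly on compact sets
to a function $w$. Each $\gamma_j$ is a holomorphic isometry, so along this
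subsequence the ratio above tends to $\int_De^wQ(w)\big/\int_De^w$. Hence
$Q(w)=0$ on $D$, which gives
$w_{\alpha\bar\beta}=-2m\delta_{\alpha\beta}$ and
$w_{\alpha\beta}=w_\alpha w_\beta/m$. The function $r=-w/(2m)$ satisfies
(\ref{hess}).

\medskip\noindent\textbf{Step 4.} \emph{The holomorphic sectional curvature
of $\widetilde M$ equals $-4$.}

We must prove the vanishing of the tensor
\[
T_{\alpha\bar\beta\mu\bar\nu}=R_{\alpha\bar\beta\mu\bar\nu}
+2(\delta_{\alpha\beta}\delta_{\mu\nu}+\delta_{\alpha\nu}\delta_{\mu\beta}).
\]
On $D$, equations (\ref{ricci}) and (\ref{hess}) give
\[
R_{\alpha\bar\beta\mu\bar\nu}r_\nu=r_{\mu\alpha\bar\beta}-r_{\mu\bar\beta\alpha}
=-2(\delta_{\alpha\beta}r_\mu+\delta_{\mu\beta}r_\alpha),
\]
that is, $T_{\alpha\bar\beta\mu\bar\nu}r_\nu=0$. Differentiate this in the
direction $\bar v_\tau$. Since $T-R$ is parallel, the second Bianchi identity
gives
$T_{\alpha\bar\beta\mu\bar\nu,\bar\tau}=T_{\alpha\bar\beta\mu\bar\tau,\bar\nu}$.
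Together with $r_{\nu\bar\tau}=\delta_{\nu\tau}$, this yields
\[
r_\nu T_{\alpha\bar\beta\mu\bar\tau,\bar\nu}=-T_{\alpha\bar\beta\mu\bar\tau}.
\]
As $|T|^2=T_{\alpha\bar\beta\mu\bar\tau}T_{\beta\bar\alpha\tau\bar\mu}$, we
conclude that
\[
r_\nu\big(|T|^2\big)_{\bar\nu}=-2|T|^2\qquad\text{on }D .
\]
The function $|T|^2$ descends to the compact manifold $M$, and $D$ projects
onto $M$. So $|T|^2$ attains its global maximum at a point of $D$. The left
side vanishes at that point, and therefore $T\equiv0$.

\medskip
Two complete simply connected K\"{a}hler manifolds of the same dimension and
the same constant holomorphic sectional curvature are holomorphically
isometric \cite[Chapter IX, Theorem 7.9]{K-N}. Thus $\widetilde M$ is
holomorphically isometric to $\mathbb{CH}^m$. \textbf{Q.E.D.}

\end{document}
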